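# How many Beltrami fields share a proportionality factor?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clelland and Klotz proved that a factor $f$ with non-umbilic level surfaces admits at most three independent Beltrami fields. We lower this bound to one outside a family of factors that depends only on functions of one variable. We lower it to two outside a family of real analytic factors that depends on finitely many constants. The bound two holds without exception for polynomial, periodic and mirror-symmetric factors, and for factors with a compact regular level surface. We also compute the exact dimension of the set of $m$-jets of admissible factors. This proves two of the three parts of the Clelland–Klotz conjecture, and it shows that the first obstruction to the existence of a Beltrami field has order exactly five.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be open and connected, and let $f\in C^\infty(\Omega)$. Write $d(f)$ for the dimension of the space of solutions of
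$$\operatorname{curl}u=fu,\qquad \operatorname{div}u=0. \tag{1}$$
Solutions satisfy $u\cdot\nabla f=0$ and $\Delta u+\nabla f\times u+f^2u=0$. They are therefore smooth, and by unique continuation a solution that vanishes on a nonempty open set vanishes identically (see [EP, §1]). So upper bounds on $d(f)$ can be proved on any small ball.

Call a point *good* if $f\ne0$ and $\nabla f\ne0$ there, and the level surface of $f$ is not umbilic there.

### Previous results

Enciso and Peralta-Salas [EP] proved that a nonconstant $f$ with $d(f)\ge1$ satisfies a nontrivial differential equation of order at most six. This is the first of a hierarchy of obstructions, and the question of how many of them are independent is raised in [EP, §4] and [EPoS, Appendix B]. They also proved that $d(f)=0$ if a regular level component is a sphere.

Clelland and Klotz [CK] worked with analytic $f$. They settled the case of totally umbilic level surfaces and proved $d(f)\le3$ in the non-umbilic case. They conjectured:

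- **(C1)** the factors with $d(f)\geq1$ depend on three functions of two variables;
- **(C2)** $d(f)\le2$ in the non-umbilic case;
- **(C3)** a generic factor with $d(f)\geq 1$ has $d(f)=1$.

Coaxial circular cylinders give $d(f)=2$ [CK, §5]. The work of Perrella, Pfefferlé and Stoyanov [PPS] gives $d(f)\le2$ when a regular level component is a torus. Abe [A] and Peralta-Salas and Vaquero [PV] treat symmetric factors and Morse critical points, respectively. I know of no earlier improvement of the general bound, and no earlier proof of any of (C1)–(C3).

### New results

We measure generality by counting Taylor coefficients. In this count, $j$ functions of two variables contribute $\frac j2m^2+O(m)$ coefficients of order at most $m$, and functions of one variable contribute $O(m)$. Define two sets of jets.

- $\mathcal F^1_m$ is the set of $m$-jets at $0$ of smooth functions $f$ for which (1) has a local solution with $u(0)\ne0$.
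- $\mathcal F^2_m$ is the set of $m$-jets at $0$ of smooth functions $f$, with $f(0)\neq0$ and $\nabla f(0)\ne0$, for which (1) has two local solutions with independent values at $0$.

The conditions on the values of the solutions only exclude a nowhere dense set of base points. This follows from unique continuation and the following observation: if $u\neq0$ and $\lambda u$ both solve (1), then $\nabla\lambda\times u=0$ and $\nabla\lambda\cdot u=0$, so $\lambda$ is locally constant.

**Theorem 1.** *Let $f\in C^\infty(\Omega)$ have a good point. Then $d(f)\le3$, and this bound improves as follows.*

**(a)** *There is an explicit open set $\mathcal G$ of $5$-jets such that $d(f)\le1$ as soon as the $5$-jet of $f$ at one point lies in $\mathcal G$. For every $m\ge5$, the jets lying over $\mathcal G$ form an open dense subset of $\mathcal F_m^1$.*

**(b)** *For $m\ge3$, the set $\mathcal F^2_m$ lies in a semialgebraic set of dimension at most $13m+41$. Thus the factors with $d(f)\ge2$ depend only on functions of one variable.*

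**(c)** *If $d(f)=3$, then $f$ is real analytic near every good point. Two such factors with the same $6$-jet at a good point coincide near that point. Thus these germs depend on at most $84$ constants.*

**(d)** *We have $d(f)\le2$ in each of the following cases:*

1. *some component of a level set is compact and contains no critical point;*
2. *$\Omega=\mathbb R^3$ and $f$ is triply periodic;*
3. *$f$ is a polynomial;*
4. *$f$ is invariant under an orientation-reversing Euclidean isometry of $\Omega$;*
5. *near some good point, the level surfaces belong to a triply orthogonal system.*

The cylinder factors $F(x_1^2+x_2^2)$, taken away from the axis, show that the linear growth in (b) and the bound in (d) are optimal.

**Corollary 2.** *On a flat $3$-torus, every nonconstant smooth factor admits at most two independent Beltrami fields. This is sharp.*

**Theorem 3.** *The set $\mathcal F^1_m$ is semialgebraic, and*
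$$\dim\mathcal F_m^1=\binom{m+3}{3}\quad(m\le4),\qquad \dim\mathcal F^1_m=\frac{3m^2+7m-4}{2}\quad(m\ge5).$$

Theorem 3 proves (C1) in the above sense, and Theorem 1(a) proves (C3).

The codimension of $\mathcal F^1_m$ is the number of independent obstructions of order at most $m$. It equals $0,3,11,24$ for $m=4,5,6,7$. In particular, some nonzero polynomial in the $5$-jet of $f$ vanishes identically whenever $d(f)\ge1$, and no nonzero polynomial in the $4$-jet does. So the order six in [EP] can be replaced by five, and five is optimal.

**What is not proved.** I do not prove that the finite-dimensional family in Theorem 1(c) is empty. Statement (C2) is established here only outside that family.

### Algebraic facts

We use two standard facts.

- If all fibres of a surjective semialgebraic map $S\to S'$ have dimension at most $e$, then $\dim S\le\dim S'+e$. The same holds with both inequalities reversed [BCR].
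- Regard two coprime forms of degrees $d_1,d_2$ as constant-coefficient differential operators. In three variables, their common kernel on homogeneous polynomials of degree $m$ has dimension at most $d_1d_2$. In two variables it is zero when $m\ge d_1+d_2-1$. Both statements follow from the Hilbert function of a complete intersection.

## 2. The equations in a principal frame

The use of a principal frame, the bound $d(f)\le 3$ and the role of the quantity $2k-f$ below are due to [CK]. We need the compatibility conditions in closed form, so we derive them.

Put $N=1/|\nabla f|$ and $n=N\nabla f$, and let $D$ be the Euclidean derivative. On vectors tangent to a level surface, put $J\xi=\xi\times n$ and $A\xi=D_\xi n$.

Near a good point choose unit eigenvectors $e_1$ and $e_2=Je_1$ of $A$, with eigenvalues $a$ and $b$. Put $e_3=n$ and $\delta=a-b\neq0$. This frame is negatively oriented. For a function $h$ write $h_i=e_ih$ and $h_{ij}=e_j(e_ih)$. Define $p,q,r,s,k$ by
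$$
\begin{aligned}
D_{e_1}e_1&=-re_2-an,& D_{e_1}e_2&=re_1,& D_{e_1}n&=ae_1,\\
D_{e_2}e_1&=se_2,& D_{e_2}e_2&=-se_1-bn,& D_{e_2}n&=be_2,\\
D_{n}e_1&=ke_2+pn,& D_{n}e_2&=-ke_1+qn,& D_{n}n&=-pe_1-qe_2 .
\end{aligned}
$$
Then
$$[e_1,e_2]=re_1-se_2,\quad [e_3,e_1]=-ae_1+ke_2+pe_3,\quad [e_3,e_2]=-ke_1-be_2+qe_3. \tag{2}$$
Applying (2) to $f$ gives $p=N_1/N$ and $q=N_2/N$. Applying it to the vector-valued functions $n$ and $e_1$ gives
$$
\begin{aligned}
a_2&=-\delta r,& b_1&=\delta s,\\
a_3&=-p_1-a^2-p^2-rq,& b_3&=-q_2-b^2-q^2-sp,\\
p_2&=-k\delta+q(s-p),& q_1&=-k\delta+p(r-q),\\
s_3&=k_2+b(p-s)+k(r+q),\quad& r_3&=-k_1+a(q-r)-k(s+p).
\end{aligned}\tag{3}
$$

Write $u=ve_1+we_2$ and $c=f-k$. By (2), the system (1) becomes
$$
\begin{gathered}
v_3=-av-cw,\qquad w_3=cv-bw,\\
\pi:=v_2+rv=w_1+sw,\qquad \theta:=v_1+(p+s)v=-w_2-(q+r)w .
\end{gathered}\tag{4}
$$
Define $U$ and $V$ by
$$2\delta U=p_3-\delta_1+bp+(2f-k)q,\qquad -2\delta V=q_3+\delta_2+aq-(2f-k)p, \tag{5}$$
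and put
$$P=U_3+(2b-a)U-c(V-2q)-k_2,\qquad Q=V_3+(2a-b)V+c(U-2p)+k_1 .$$
As differential expressions in $f$, the quantities $e_1,e_2,a,b,p,q$ have order at most $2$. The quantities $r,s,k,U,V$ have order at most $3$, and $P,Q$ have order at most $4$.

Formulas (2)–(5) have a *mirror symmetry*. It exchanges the indices $1$ and $2$, exchanges the members of each pair $(a,b)$, $(p,q)$, $(r,s)$, $(v,w)$, $(U,V)$, fixes $\pi$, and changes the signs of $f,k,c,\delta,\theta$.

**Proposition 4.** *Near a good point, every solution of (1) satisfies*
$$
\begin{aligned}
v_1&=(U-p-s)v-Vw,& v_2&=\pi-rv,& v_3&=-av-cw,\\
w_1&=\pi-sw,& w_2&=-Uv+(V-q-r)w,& w_3&=cv-bw,
\end{aligned}\tag{6}
$$
$$(2k-f)\,\pi=Pv-Qw, \tag{7}$$
$$\pi_1=(U_2+r_1-s_2)v-V_2w+L,\qquad \pi_2=-U_1v+(V_1-r_1+s_2)w+L',\qquad \pi_3=L''. \tag{8}$$
*Here $L,L',L''$ are universal linear forms in $(v,w,\pi)$. The coefficients of $L$ and $L'$ have order at most $3$, and those of $L''$ have order at most $4$.*

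*Proof.* By (2), $v_{13}=v_{31}-av_1+kv_2+pv_3$. Substituting (4) gives
$$\theta_3=-2a\theta+(2k-f)\pi+(p_3+s_3-a_1+as-kr)v+(k_1-2cp)w .$$
Use $a_1=\delta_1+\delta s$, the formula for $s_3$ in (3), and (5). The result is
$$\theta_3=-2a\theta+(2k-f)\pi+(2\delta U-2cq+k_2)v+(k_1-2cp)w. \tag{9}$$
The mirror image of (9) is
$$-\theta_3=2b\theta-(2k-f)\pi+(-2\delta V+2cp-k_1)w+(2cq-k_2)v .$$
Adding the two equations gives $\theta=Uv-Vw$. Together with (4), this is (6). Substituting $\theta=Uv-Vw$ into (9) gives (7).

Finally, (8) follows from (6) by applying $[e_1,e_2]$ to $v$ and $w$, and $[e_3,e_2]$ to $v$. ∎

By (6) and (8), the triple $(v,w,\pi)$ satisfies a linear ODE along every curve. So a solution is determined by the value of this triple at one good point, and $d(f)\le3$. If $d(f)=3$, the triple takes arbitrary values at every good point. Then (7) gives
$$f=2k,\qquad P=Q=0\qquad\text{at every good point.} \tag{10}$$

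Near a good point with $f\ne2k$, solve (7) for $\pi$ and substitute into (6). This defines a linear connection on the rank-two bundle $n^\perp$. It is unchanged under $(e_1,e_2)\mapsto(e_2,-e_1)$, so it does not depend on the choice of principal frame. Since (6) implies (4), its parallel sections are exactly the solutions of (1). Its curvature $R$ depends only on the $5$-jet of $f$.

**Definition.** $\mathcal G$ is the set of $5$-jets for which the base point is good, $f\ne2k$, and $R\ne0$.

A parallel section is determined by its value at one point, and $R$ annihilates that value. This proves the first assertion of Theorem 1(a). The density assertion is proved in §6.

## 3. Proof of Theorem 1(d) and Corollary 2

Let $\nabla_\Sigma$, $\operatorname{div}_\Sigma$ and $\Delta_\Sigma$ be the intrinsic operators of the level surfaces. For a tangent field $\xi$ put $\operatorname{rot}\xi=-\operatorname{div}_\Sigma(J\xi)$.

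**Lemma 5.** *The function $\operatorname{rot}(A\nabla_\Sigma N)$ vanishes at umbilic points, and it equals $k\delta^2N$ at non-umbilic points.*

*Proof.* By the Codazzi equation, it equals $(b-a)\nabla^2_\Sigma N(e_1,e_2)$ in a principal basis. At a non-umbilic point, (3) gives
$$\nabla_\Sigma^2N(e_1,e_2)=N(q_1+pq-rp)=-k\delta N. \qquad ∎$$

*Proof of Theorem 1(d).* Suppose that $d(f)=3$. By (10) and Lemma 5,
$$\operatorname{rot}(A\nabla_\Sigma N)=\tfrac12f\delta^2N$$
wherever $f\neq0$ and $\nabla f\ne0$. By Stokes' theorem, every closed regular level surface on which $f\ne0$ is totally umbilic.

*Case 1.* Pass to a nearby level, so that $f\ne0$ on the compact component. That component is then a sphere. By [EP, Theorem 1.2], $d(f)=0$, a contradiction.

*Case 2.* By Sard's theorem, some good point lies on a regular level set. Its component in the quotient torus is closed and is not totally umbilic, a contradiction.

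*Case 3.* Let $A^\circ$ be the trace-free part of $A$, extended by zero on $n$. The matrix $T=|\nabla f|^5A^\circ$ has polynomial entries and is not identically zero. Near a good point it is a multiple of $e_1\otimes e_1-e_2\otimes e_2$, so
$$2k=\frac{\langle D_nT,JT\rangle}{|T|^2}.$$
The right side is quadratic in $n$, so it is a rational function on $\mathbb R^3$. By (10) this rational function equals $f$. Its absolute value is at most $|DT|/|T|$, which tends to $0$ along a generic ray. This is impossible for a nonconstant polynomial.

*Case 4.* The isometry preserves $f$ and changes the sign of $k$. This contradicts $f=2k\ne0$.

*Case 5.* By Dupin's theorem, $e_1$ and $e_3$ span an integrable distribution. So $k=0$ by (2), which contradicts (10). ∎

We shall also use the form of (1) as a constrained evolution, introduced in [EP]. Wherever $\nabla f\neq0$,
$$\operatorname{rot}u=0,\qquad \operatorname{div}_\Sigma(Nu)=0,\qquad \dot u=N(fJu-2Au). \tag{11}$$
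Here a dot denotes the Lie derivative along $Nn$, whose flow permutes the level surfaces. The third equation holds because $\mathcal L_{Nn}u^\flat=fN(Ju)^\flat$, while the induced metric has derivative $2N\langle A\,\cdot,\cdot\rangle$.

*Proof of Corollary 2.* If $f$ has a good point, apply case 2 of Theorem 1(d).

Otherwise take a component $\Sigma$ of a regular nonzero level. It is totally umbilic, so it is a sphere or a flat torus. Suppose that $u|_\Sigma=\nabla_\Sigma\psi$. Then (11) gives $\int_\Sigma N|\nabla_\Sigma\psi|^2=0$, so $u$ vanishes on $\Sigma$. It then vanishes near $\Sigma$ by the ODE in (11), and hence everywhere. So the map $u\mapsto[u^\flat|_\Sigma]\in H^1(\Sigma;\mathbb R)$ is injective, and $d(f)\le2$.

For sharpness take $f=\cos x_3$. The fields $(\cos F,-\sin F,0)$ with $F=\sin x_3+\text{const}$ span a two-dimensional space of periodic solutions. ∎

## 4. Three fields: proof of Theorem 1(c)

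Assume that $d(f)=3$, and work near a good point. We show that the pair $(n,f)$ solves a universal analytic system of finite type.

### Weights

Treat $n$ and $f$ as independent unknowns. Give a Cartesian derivative of $n$ of order $j$ the *weight* $j+1$. Give a derivative of $f$ of order $j$ the weight $j+2$. The symbol $[j]$ denotes a universal analytic function of the variables of weight at most $j$, defined near the jet under consideration.

The quantities $e_1,e_2,a,b,p,q$ are of the form $[2]$. To define them for arbitrary nearby jets of $n$, normalize $n$ and symmetrize $A$. The quantities $r,s,U,V$ are of the form $[3]$.

Our first equations are
$$|n|^2=1,\qquad n\cdot\operatorname{curl}n=0,\qquad f_1=f_2=0,\qquad 2\langle D_ne_1,e_2\rangle=f. \tag{12}$$
In all other formulas of this section, $k$ stands for $f/2$. So $k$ has weight $2$, $k\neq0$, and $k_1=k_2=0$.

### Further equations

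The conditions $P=Q=0$ read
$$U_3=(a-2b)U+k(V-2q),\qquad V_3=(b-2a)V-k(U-2p). \tag{13}$$

Apply $[e_1,e_2]$ to $\pi$, using (6) and (8). Since $(v,w,\pi)$ is arbitrary at each point, the coefficients of $v$ and $w$ vanish separately. This gives
$$U_{11}+U_{22}+(r_1-s_2)_2=[4],\qquad V_{11}+V_{22}-(r_1-s_2)_1=[4]. \tag{14}$$

For the next computation, let $\equiv$ denote equality up to adding a universal polynomial in
$$a,\ b,\ p,\ q,\ k,\ r,\ s,\ U,\ V,\ \delta_1,\ \delta_2. \tag{15}$$
By (3) and (5), each of $a_1,a_2,b_1,b_2,p_2,q_1,p_3,q_3,r_3,s_3$ is such a polynomial. Also $\delta_3\equiv q_2-p_1$. Hence (2) and (3) give
$$p_{32}\equiv p_{23}+kp_1\equiv-\delta k_3+2kp_1-kq_2,\qquad \delta_{12}\equiv a_{21}-b_{12}\equiv-\delta(r_1+s_2).$$
Apply $e_2$ to $2\delta U=p_3-\delta_1+bp+3kq$, and then take the mirror image. We obtain
$$
\begin{aligned}
2\delta U_2&=\delta(r_1+s_2)-\delta k_3+2k(p_1+q_2)+G,\\
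2\delta V_1&=\delta(r_1+s_2)+\delta k_3+2k(p_1+q_2)+G',
\end{aligned}\tag{16}
$$
where $G$ and $G'$ are real polynomials in the quantities (15).

We now differentiate (16) along $e_3$. By (2) and (13),
$$U_{23}=(a-3b)U_2+k(V_2-U_1)+[3],\qquad V_{13}=(b-3a)V_1+k(V_2-U_1)+[3].$$
Similarly, by (2) and (3), $(r_1+s_2)_3$ is a linear combination of $r_1,r_2,s_1,s_2$ with coefficients $[2]$, plus a term $[3]$.

Subtract the two equations (16), divide by $2\delta$, and apply $e_3$. This gives
$$(a-3b)U_2+(3a-b)V_1+k_{33}=\Big(\frac{G-G'}{2\delta}\Big)_3+[3]. \tag{17}$$
Applying $e_3$ to the first equation of (16) gives
$$2k(p_1+q_2)_3+\alpha\,\delta_{13}+\beta\,\delta_{23}-\delta k_{33}=\Lambda+[3]. \tag{18}$$
Here $\alpha=\partial G/\partial\delta_1$ and $\beta=\partial G/\partial\delta_2$ are real. The term $\Lambda$ is a linear combination of first derivatives of $r,s,U,V$ with coefficients $[3]$.

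### The top-order terms

Differentiate each of (12), (13), (14), (17) and (18) in all Cartesian directions until it has weight $7$. The resulting system has the form
$$M(\mathbf y)\,\mathbf z=\mathbf b(\mathbf y), \tag{19}$$
where $\mathbf y=(j^5n,j^4f)$, $\mathbf z=(D^6n,D^5f)$, and $M,\mathbf b$ are analytic.

**Lemma 6.** *The matrix $M(\mathbf y)$ is injective at the given good point.*

*Proof.* Take coordinates $x_1,x_2,x_3$ centred at the point, with axes along $e_1,e_2,e_3$. Let $X,Y,Z$ be the three coordinate derivatives.

An element of $\ker M$ is a pair $(\nu,\kappa)$ of homogeneous polynomials of degrees $6$ and $5$, which are variations of $n$ and $f$. This pair is annihilated by the top-weight part of the linearization of each equation, with coefficients frozen at the point.

The first two equations of (12) give $\nu=(X\phi,Y\phi,0)$, where $\phi$ is homogeneous of degree $7$. We may assume that $\phi$ has no $x_3^7$ term. The equations $f_1=f_2=0$ show that $\kappa$ is a multiple of $x_3^5$.

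The top-weight variation of $A$ is the Hessian of $\phi$ in $(x_1,x_2)$. So the principal frame turns through the angle $XY\phi/\delta$. Write $h\sim\mathsf L$ if the top-weight variation of $h$ is $\mathsf L\phi$. Then
$$a\sim X^2,\qquad b\sim Y^2,\qquad p\sim-XZ+\frac q\delta XY,\qquad q\sim-YZ-\frac p\delta XY,$$
$$r\sim-\frac{X^2Y}{\delta},\qquad s\sim\frac{XY^2}{\delta},\qquad \langle D_ne_1,e_2\rangle\sim\frac{XYZ}{\delta}.$$
The last equation of (12) therefore gives $XYZ\phi=0$. Using this and (5), we find
$$2\delta U\sim-X(Z^2+X^2-Y^2),\qquad 2\delta V\sim Y(Z^2+Y^2-X^2).$$
By (13), $Z$ annihilates the variations of $U$ and $V$. Since $XYZ\phi=0$, it also annihilates those of $r$ and $s$.

*Step 1: $Z\phi=0$.* Put $\chi=XZ\phi$. Then $Y\chi=0$, and the equation for $U_3$ gives $(X^2+Z^2)\chi=0$. So $\chi=\operatorname{Re}(\lambda\zeta^5)$, where $\zeta=x_1+ix_3$ and $\lambda\in\mathbb C$.

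Apply $XZ$ to the linearization of (18). This removes the contributions of $\Lambda$ and $\kappa$, and leaves
$$0=(-2kX^2Z^2+\alpha X^3Z)\chi=120\operatorname{Re}\big((2k+i\alpha)\lambda\zeta\big).$$
Since $k$ and $\alpha$ are real and $k\ne0$, we get $\lambda=0$. So $XZ\phi=0$.

In the same way, $YZ\phi$ is a harmonic polynomial in $(x_2,x_3)$ annihilated by $2kY^2Z^2+\beta Y^3Z$. So $YZ\phi=0$ as well. As $\phi$ has no $x_3^7$ term, $Z\phi=0$.

*Step 2: $\phi=\kappa=0$.* Since $Z\phi=0$, the right side of (17) has zero top-weight variation. So (17) gives
$$-2XY(X^2-Y^2)\phi+\tfrac12Z^2\kappa=0 .$$
The first term is a cubic form in $(x_1,x_2)$, and the second is a multiple of $x_3^3$. Hence $\kappa=0$ and $XY(X^2-Y^2)\phi=0$.

The equations (14) give $X(X^2+Y^2)^2\phi=Y(X^2+Y^2)^2\phi=0$, so $(X^2+Y^2)^2\phi=0$. Thus two coprime quartics annihilate the binary form $\phi$ of degree $7$. Therefore $\phi=0$. ∎

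Near the given jet, (19) now implies $\mathbf z=(M^{T}M)^{-1}M^{T}\mathbf b$. So $\mathbf y$ satisfies a system
$$\frac{\partial\mathbf y}{\partial x_i}=\Phi_i(\mathbf y),\qquad i=1,2,3,$$
with universal analytic right sides. For small $x$, the value $\mathbf y(x)$ is obtained from $\mathbf y(0)$ by the time-one flow of the vector field $\sum x_i\Phi_i$. Hence $f$ is analytic, and its germ is determined by $\mathbf y(0)$.

Finally, $\mathbf y(0)$ is determined by the $6$-jet of $f$, which has $84$ coefficients. This proves Theorem 1(c). ∎

## 5. Two fields: proof of Theorem 1(b)

### An equation for pairs of solutions

Put $H=\frac12\operatorname{tr}A$ and $\ell=\dot N/N$. The area form $\mu$ of the level surfaces satisfies $\dot\mu=2NH\mu$. Differentiate the leafwise identity $d(\iota_{Nu}\mu)=0$ along $Nn$ and use (11). This gives
$$\operatorname{div}_\Sigma\big(\ell Nu+fN^2Ju-2N^2A^\circ u\big)=0 .$$
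Expand this using (11) and the Codazzi equation $\operatorname{div}_\Sigma A^\circ=\nabla_\Sigma H$:
$$\big\langle\tfrac12\nabla_\Sigma\ell-fJ\nabla_\Sigma N-2A^\circ\nabla_\Sigma N-N\nabla_\Sigma H,\;u\big\rangle=N\langle A^\circ,Du\rangle. \tag{20}$$

Let $u$ and $u'$ be pointwise independent solutions. Define a tangent field $W$ by
$$\langle W,u\rangle=\langle A^\circ,Du\rangle,\qquad \langle W,u'\rangle=\langle A^\circ,Du'\rangle .$$
Then the vector paired with $u$ on the left of (20) equals $NW$. Applying $\operatorname{rot}$ eliminates $\ell$:
$$\mathcal C:=f\Delta_\Sigma N+2\operatorname{rot}(A^\circ\nabla_\Sigma N)+\langle J\nabla_\Sigma N,\nabla_\Sigma H\rangle+\operatorname{rot}(NW)=0. \tag{21}$$
The expression $\mathcal C$ is an analytic semialgebraic function of $(j^3f,j^2u,j^2u')$. Third derivatives of $f$ enter it only through $\nabla_\Sigma^2N$ and $\nabla_\Sigma A$.

### Counting jets

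For $m\ge1$, let $\mathcal R_m$ be the set of polynomial pairs $(f,u)$ with $\deg f\le m$, $\deg u\le m-1$, $u(0)\ne0$, and
$$\operatorname{curl}u-fu=O(|x|^{m-1}),\qquad \operatorname{div}u=O(|x|^{m-1}),\qquad u\cdot\nabla f=O(|x|^m). \tag{22}$$
For $m\ge3$, let $\mathcal T_m$ be the set of triples $(f,u,u')$ such that:

- $(f,u)$ and $(f,u')$ lie in $\mathcal R_m$;
- $f(0)\ne0$, $\nabla f(0)\ne0$, and $u(0),u'(0)$ are independent;
- $\mathcal C=O(|x|^{m-2})$.

These sets are semialgebraic, and $\mathcal F_m^2$ lies in the projection of $\mathcal T_m$. So Theorem 1(b) follows from the next lemma.

**Lemma 7.** $\dim\mathcal T_m\le13m+41$.

*Proof.* Counting all coefficients gives $\dim\mathcal T_3\le20+30+30=80$. It therefore suffices to show that, for $m\ge4$, every fibre of the truncation $\mathcal T_m\to\mathcal T_{m-1}$ has dimension at most $13$.

Fix a fibre. Choose axes along a principal frame at $0$; here $\delta=0$ is allowed. Define $X,Y,Z$ as before. A constant linear change of $(u,u')$ does not affect $W$, so we may assume $u(0)=e_1$ and $u'(0)=e_2$.

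By (22), the difference of two points of the fibre has the form
$$(|\nabla f(0)|\,\phi,\ \nabla h,\ \nabla h'),$$
where $\phi,h,h'$ are homogeneous of degree $m$ and
$$\Delta h=\Delta h'=0,\qquad Zh=-X\phi,\qquad Zh'=-Y\phi. \tag{23}$$
It follows that $X\Delta\phi=Y\Delta\phi=0$ and $Z(Xh'-Yh)=0$.

The top-order variation of $N$ is $-NZ\phi$. That of $A$ involves only the derivatives $X$ and $Y$ of $\phi$. So the terms of degree $m-3$ in (21) give
$$\mathsf K\phi+\tfrac\delta2(X^2-Y^2)(Xh'-Yh)=0,$$
where
$$\mathsf K=C(X,Y)-\big(f(0)(X^2+Y^2)-2\delta XY\big)Z$$
and $C$ is a cubic form that depends only on the fibre. Applying $Z$ gives $Z\mathsf K\phi=0$.

The form $\mathsf K$ is nonzero because $f(0)\ne0$, and it has degree one in $Z$. So the quartic $Z\mathsf K$ is coprime to the irreducible quadric $X^2+Y^2+Z^2$. Hence the harmonic $\phi$ with $Z\mathsf K\phi=0$ form a space of dimension at most $8$.

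Since $\Delta\phi\in\mathbb Rx_3^{m-2}$, the possible $\phi$ lie in a space of dimension at most $9$. By (23), $\phi$ determines each of $h$ and $h'$ up to a homogeneous harmonic polynomial in $(x_1,x_2)$. So the fibre has dimension at most $9+2+2=13$. ∎

## 6. One field: proof of Theorem 1(a) and Theorem 3

**Lemma 8.** *Every element of $\mathcal R_m$ is the jet $(j^mf,j^{m-1}u)$ of an analytic local solution of (1). The set $\mathcal R_m$ is an analytic manifold of dimension $\frac12(3m^2+7m+2)$. The truncations $\mathcal R_{m'}\to\mathcal R_m$ are surjective submersions with connected fibres.*

*Proof.* After a rotation, assume that the Cartesian component $u^3(0)$ is nonzero. Consider the system
$$
\begin{aligned}
\partial_3u^1&=\partial_1u^3+fu^2,& \partial_3u^2&=\partial_2u^3-fu^1,\\
\partial_3u^3&=-\partial_1u^1-\partial_2u^2,\quad& \partial_3f&=-(u^1\partial_1f+u^2\partial_2f)/u^3,
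\end{aligned}\tag{24}
$$
and put $E=\partial_1u^2-\partial_2u^1-fu^3$. A solution of (24) has $\operatorname{curl}u-fu=(0,0,E)$. Taking the divergence gives $\partial_3E=0$.

By the Cauchy–Kovalevskaya theorem, analytic data on $\{x_3=0\}$ with $E=0$ therefore produce a solution of (1). Such data consist of arbitrary $f,u^1,u^3$ on this plane, with $u^3(0)\neq0$, and arbitrary $u^2$ on the $x_2$-axis.

Written in this form, the conditions (22) recursively determine all coefficients of an element of $\mathcal R_m$ from the following ones:

- the coefficients of $f|_{x_3=0}$ of degree at most $m$;
- the coefficients of $u^1|_{x_3=0}$, $u^3|_{x_3=0}$ and $u^2|_{x_1=x_3=0}$ of degree at most $m-1$.

Every choice of these coefficients with $u^3(0)\ne0$ comes from an analytic solution. They therefore give a chart of dimension
$$\binom{m+2}2+2\binom{m+1}2+m=\frac{3m^2+7m+2}{2}.$$
In these charts the truncations are coordinate projections. ∎

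In particular, $\mathcal F^1_m$ is the image of $\mathcal R_m$ under $(f,u)\mapsto f$. So it is semialgebraic.

*End of the proof of Theorem 1(a).* The subset $\{\nabla f(0)\ne0\}$ of $\mathcal R_1$ is dense. It is also connected, since it consists of a number $f(0)$ and two nonzero orthogonal vectors. By Lemma 8, the corresponding subset of $\mathcal R_m$ is dense and connected.

For $m\ge3$, consider the following function on that subset, evaluated at the origin:
$$f\,\big(f\delta^2-2N^{-1}\operatorname{rot}(A\nabla_\Sigma N)\big).$$
It is analytic. By Lemma 5, it is nonzero exactly when the origin is good and $f\neq 2k$ there. This happens for coaxial cylinders, where $k=0$. So the set $\mathcal N_m$ on which the function is nonzero is open and dense in $\mathcal R_m$.

Let $m\ge5$, and suppose that $R$ vanishes on a nonempty open set $O\subset\mathcal N_m$. Take any solution $(f,u)$ whose jet at $0$ lies in $O$. Its jets at nearby points, translated to the origin, also lie in $O$. So the connection of §2 is flat near $0$, and there is a second solution $u'$ with $u'(0)$ independent of $u(0)$.

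By Lemma 8, for every $m'\ge m$ the preimage of $O$ in $\mathcal R_{m'}$ thus lies in a projection of $\mathcal T_{m'}$. Lemmas 7 and 8 then give
$$\tfrac12(3m'^2+7m'+2)\le13m'+41,$$
which is false for large $m'$.

Hence the jets lying over $\mathcal G$ are dense in $\mathcal R_m$, and so also in $\mathcal F^1_m$. They form a relatively open set because $\mathcal G$ is open. ∎

*Proof of Theorem 3.* Let $m\ge4$. We compute the dimensions of the fibres of $\mathcal R_m\to\mathcal F^1_m$.

*Every fibre has dimension at least $3$.* The conditions (22) are preserved when $u$ is multiplied by a nonzero constant. They are also preserved when we add $\nabla h$ to $u$, where $h$ is a homogeneous harmonic polynomial of degree $m$ with $\nabla f(0)\cdot\nabla h=0$. These polynomials form a space of dimension at least $2$, and exactly $2$ if $\nabla f(0)\neq0$.

*Upper bounds on $\mathcal N_m$.* Consider a solution whose jet lies in $\mathcal N_m$. By (6), (8) and induction, the frame derivatives of $v$ and $w$ of order $l\geq1$ are linear forms in $(v,w,\pi)$ whose coefficients have order at most $l+2$ in $f$. The $l$-jet of the frame also has order at most $l+2$. By (7), $\pi(0)$ is determined by $u(0)$ and $j^4f$. So $j^{m-2}u$ is determined by $u(0)$ and $j^mf$.

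By Lemma 8, this conclusion applies to every element of $\mathcal N_m$. Two points of one fibre with the same $u(0)$ therefore differ by a homogeneous field of degree $m-1$. By (22), that field is one of the gradients $\nabla h$ above.

The vector $u(0)$ lies in the plane $\nabla f(0)^\perp$. So the fibres in $\mathcal N_m$ have dimension at most $4$. If $m\ge5$ and the jet lies over $\mathcal G$, then $u(0)$ lies in the line annihilated by $R$. These fibres have dimension exactly $3$.

*Conclusion.* For $m\ge5$, all fibres have dimension at least $3$, and those in an open dense subset have dimension exactly $3$. Hence
$$\dim\mathcal F^1_m=\dim\mathcal R_m-3=\frac{3m^2+7m-4}{2}.$$
For $m=4$ we get $\dim\mathcal F_4^1\ge39-4=35$, which is the dimension of the space of all $4$-jets. The cases $m<4$ follow by truncation. ∎

## 7. A remark on the remaining case

Any proof that the family in Theorem 1(c) is empty must use the Euclidean metric in an essential way. Three independent fields do occur for arbitrarily small perturbations of that metric.

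Let $f=f(t)$ be any smooth function on $\mathbb R^2\times I$, where $I$ is an interval, and put $e_3=\partial_t$. Let $e_1(t),e_2(t)\in\mathbb R^2$ solve
$$\frac{de_1}{dt}=-\varepsilon e_1+\frac f2e_2,\qquad \frac{de_2}{dt}=-\frac f2e_1+\varepsilon e_2,$$
with orthonormal initial values. Declare the frame $(e_1,e_2,e_3)$ orthonormal and negatively oriented. For $\varepsilon=0$ this metric is Euclidean, and for $\varepsilon\ne0$ the surfaces $t=\text{const}$ have no umbilics.

The relations (2) hold with $a=-b=\varepsilon$, $k=f/2$ and $p=q=r=s=0$. The Beltrami equations for tangent fields are again (4). They are solved by
$$(v,w)=(\gamma(e_1),-\gamma(e_2)),\qquad \gamma\in\{dx,\ dy,\ x\,dy-y\,dx\},$$
which gives three independent Beltrami fields.

## References

[A] K. Abe, *Rigidity of Beltrami fields with a non-constant proportionality factor*, J. Math. Phys. 63 (2022), 041507.

[BCR] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

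[CK] J. N. Clelland and T. Klotz, *Beltrami fields with nonconstant proportionality factor*, Arch. Ration. Mech. Anal. 236 (2020); arXiv:1902.01890.

[EP] A. Enciso and D. Peralta-Salas, *Beltrami fields with a nonconstant proportionality factor are rare*, Arch. Ration. Mech. Anal. 220 (2016); arXiv:1402.6825.

[EPoS] A. Enciso, D. Poyato and J. Soler, *Stability results, almost global generalized Beltrami fields and applications to vortex structures in the Euler equations*, Comm. Math. Phys. 360 (2018); arXiv:1605.06626.

[PPS] D. Perrella, D. Pfefferlé and L. Stoyanov, *Linearisability of divergence-free fields along invariant 2-tori*, arXiv:2203.04137.

[PV] D. Peralta-Salas and M. Vaquero, *Beltrami fields with Morse proportionality factor*, arXiv:2312.10511.
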